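# Gamma bounds for the centered empirical relative entropy: Agrawal's conjecture and a uniform Wilks bound

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Let $\mathbf p=(p_1,\dots,p_k)$ be a probability vector with positive entries, where $k\ge2$, and let $(X_1,\dots,X_k)\sim\mathrm{Multinomial}(n,\mathbf p)$. Put
$$W=W_{n,\mathbf p}=nD(\hat{\mathbf p}\,\|\,\mathbf p)=\sum_i X_i\log\frac{X_i}{np_i},\qquad \psi(t)=\log \mathbb E e^{t(W-\mathbb EW)}.$$
Let $\gamma(t)=-t-\log(1-t)$. A gamma variable of shape $a$ and rate 1 has centered log-moment generating function $a\gamma(t)$.

**Previous results.** Mardia, Jiao, Tánczos, Nowak and Weissman [9] proved $\operatorname{Var}W=O(k)$. Bhatt and Pensia [4] proved $\psi(t)=O(k\log^4(k/p_{\min})\,t^2)$ for $|t|$ below an absolute constant. To my knowledge, the best bound valid for all $n$ and $\mathbf p$ is due to Agrawal [3]:
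$$\psi(t)\le\min\Big\{\frac{4kt^2}{1-2t},\ 2k\,\gamma(2t)\Big\}\qquad(t<1/2).$$
Agrawal had earlier proved the uncentered bound $\mathbb Ee^{tW}\le(1-t)^{-(k-1)}$ for $0\le t<1$ [1]. He conjectured its centered form, $\psi(t)\le(k-1)\gamma(t)$ [2, Conjecture 4.4.5]. This conjecture is restated and left open in [3].

We prove the conjecture.

**Theorem 1.** For all $n$, $k$ and $\mathbf p$:

1. $\psi(t)\le(k-1)\gamma(t)$ for $0\le t<1$.
2. $\psi(t)\le(k-1)t^2/2$ for $t\le0$.
3. $\operatorname{Var}W\le0.9\,(k-1)$.

With Chernoff's method for the tails, this gives the following comparison for $x\ge0$.

| | Agrawal [3] | Theorem 1 |
|---|---|---|
| $\mathbb P(W-\mathbb EW\ge x)$ | $(1+\frac{x}{4k})^{2k}e^{-x/2}$ | $(1+\frac x{k-1})^{k-1}e^{-x}$ |
| $\mathbb P(W-\mathbb EW\le -x)$ | $e^{-x^2/(16k)}$ | $e^{-x^2/(2(k-1))}$ |
| $\operatorname{Var}W$ | $8k$ | $0.9(k-1)$ |

When all expected counts exceed a constant, we also reach the chi-square constant, uniformly in $k$ and $t$.

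**Theorem 2.** For every $\varepsilon>0$ there is $L$, depending only on $\varepsilon$, such that $np_{\min}\ge L$ implies
$$\psi(t)\le(\tfrac12+\varepsilon)(k-1)\gamma(t)\qquad\text{for all }t<1.$$

Thus the centered likelihood-ratio statistic $2(W-\mathbb EW)$ obeys the Chernoff bounds of a centered chi-square variable with $(1+2\varepsilon)(k-1)$ degrees of freedom, in both tails and at every deviation level. The proof does not give a numerical value of $L$.

**Sharpness and scope.** Fix $\mathbf p$ and let $n\to\infty$. Wilks' theorem and Fatou's lemma give $\liminf\psi(t)\ge\frac{k-1}2\gamma(t)$ for $t<1$, and $\psi(t)\to\infty$ for $t\ge1$. So the range $t<1$ and the constant $\frac12$ are optimal.

For $n=4$ and $\mathbf p=(\frac12,\frac12)$ one computes $\operatorname{Var}W>0.727$. So Theorem 2 needs a hypothesis on the counts, and the factor $k-1$ in Theorem 1(1) cannot be replaced by $0.727(k-1)$.

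Our bounds are uniform in $n$. They do not supersede the $n$-dependent bounds for $k\gg n$ in [8, 9], or the asymptotic normal-tail equivalents in restricted zones in [10].

**Method.** We remove one letter at a time by the chain rule, as in [1, 4, 9]. The obstacle, identified in [4], is that the conditional mean of the remainder fluctuates. We control it by an exact formula (Section 3). We combine this with a binomial moment bound that comes from approximate log-concavity (Section 4) and with a variance estimate (Section 5). Every decimal below comes from evaluating an explicit elementary expression.

## 2. Setup

Write $\ell(x)=x\log x$, $\phi(x)=x\log x-x+1$ and $\Delta f(x)=f(x+1)-f(x)$. Let $B_{m,v}$ denote a $\mathrm{Bin}(m,v)$ variable. We use these standard identities freely:
$$\begin{aligned}
\mathbb Ef(B_{m+1,v})-\mathbb Ef(B_{m,v})&=v\,\mathbb E\Delta f(B_{m,v}),\\
\mathbb E[B_{m,v}f(B_{m,v}-1)]&=mv\,\mathbb Ef(B_{m-1,v}),\\
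\operatorname{Cov}(B_{m,v},f(B_{m,v}))&=mv(1-v)\,\mathbb E\Delta f(B_{m-1,v}).
\end{aligned}$$

Order the letters so that $p_1\ge\dots\ge p_k$. Set
$$p=p_k\le\tfrac12,\quad \bar p=1-p,\quad\lambda=np,\quad X=X_k,\quad \mathbf q=(p_i/\bar p)_{i<k}.$$
For real $x\in[0,n]$ let
$$h(x)=\lambda\phi\Big(\frac x\lambda\Big)+(n-\lambda)\phi\Big(\frac{n-x}{n-\lambda}\Big).$$
This is the Cramér transform of $X$. Put
$$h_0=h(0)=-n\log\bar p>\lambda,\qquad \mu=\tfrac12(1-e^{-h_0}).$$

The chain rule for relative entropy says that
$$W=h(X)+W',\qquad\text{where, given }X=x,\ \ W'\sim W_{n-x,\mathbf q}.\tag{1}$$
The statistic is zero for an empty sample or a one-letter alphabet.

Let $g_{\mathbf p}(m)=\mathbb EW_{m,\mathbf p}$. Let $u(x)=g_{\mathbf q}(n-x)$, interpolated linearly between integers. Define
$$F(x)=\mathbb E[W\mid X=x]=h(x)+u(x),\qquad Y=F(X)-\mathbb EW.$$
For integer $x$ we also have
$$F(x)=\ell(x)-x\log p+\sum_{i<k}\big[\mathbb E\ell(B_{n-x,q_i})-(n-x)q_i\log p_i\big]-\ell(n).\tag{2}$$

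Revealing $X_k,X_{k-1},\dots,X_2$ in turn gives the Doob decomposition
$$W-\mathbb EW=Y_k+\dots+Y_2.\tag{3}$$
Put $N_j=X_1+\dots+X_j$ and $s_j=p_1+\dots+p_j$. By (1), the conditional law of $Y_j$ given the past is the law of $Y$ for sample size $N_j$ and distribution $(p_1,\dots,p_j)/s_j$. If $N_j=0$, then $Y_j=0$.

## 3. The conditional mean

Put $c(0)=0$, and for integers $y\ge1$ put
$$c(y)=y\,\Delta^2\ell(y-1)=\sum_{i\ge1}\frac{y^{2-2i}}{i(2i-1)}.$$
On $y\ge1$ this decreases to 1, with $c(1)=2\log2<1.387$, $c(2)<1.0465$ and $c(3)<1.02$.

We compare logarithms with the harmonic numbers $H_x$, a device familiar from entropy estimation [6]. With $\gamma_{\rm E}$ denoting Euler's constant, let
$$\xi(x)=\tfrac12+\ell(x)-x(H_x-\gamma_{\rm E}),\qquad r(x)=-\Delta\xi(x)=H_x-\gamma_{\rm E}+1-\Delta\ell(x).$$
Both tend to 0 at infinity. Moreover $r(y-1)-r(y)=(c(y)-1)/y$ is positive, and it is at most $1/(6y(y^2-1))$ for $y\ge2$. Hence $r$ and $\xi$ are positive and decreasing, and
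$$r(x)\le\frac1{12x(x+1)},\qquad \xi(x)\le\frac1{12x}\qquad(x\ge1).\tag{4}$$
We also have
$$\xi(0)=\tfrac12,\quad r(0)<0.423,\quad r(1)<0.0365,\quad y\,r(y-1)\le0.073\ \ (y\ge2).\tag{5}$$

For $0<v\le1$ define
$$J_m(v)=\int_v^1\frac{(1-w)^m}{w}\,dw,\quad T_m(v)=v\int_v^1\frac{(1-w)^m}{w^2}\,dw,\quad R_m(v)=\mathbb Er(B_{m,v}).$$
From $H_x=\int_0^1(1-(1-w)^x)\,dw/w$ we get $\mathbb EH_{B_{m,v}}=H_m+\log v+J_m(v)$. Therefore
$$\delta_m(v):=\mathbb E\Delta\ell(B_{m,v})-\Delta\ell(m)-\log v=J_m(v)+r(m)-R_m(v).\tag{6}$$
Directly from the definition of $W$,
$$g_{\mathbf p}(m+1)-g_{\mathbf p}(m)=\sum_ip_i\,\delta_m(p_i).\tag{7}$$
It follows that
$$g_{\mathbf p}(m)=\frac{k-1}2-\sum_iT_m(p_i)+\sum_i\mathbb E\xi(B_{m,p_i})-\xi(m),\tag{8}$$
because both sides vanish at $m=0$ and have the same increments. These formulas also hold for $k=1$.

**Lemma 3.** With $\Lambda=(m+1)v$,
$$-\min\{0.06,\ 0.15/\Lambda\}\le\delta_m(v)\le1/\Lambda.$$

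*Proof.* The upper bound follows from $R_m\ge r(m)$ and $J_m\le1/\Lambda$. Since $\delta_0(v)=-\log v\ge0$, assume $m\ge1$ for the lower bound.

Let $\alpha=r(0)-r(1)=2\log2-1$. Then $R_m(v)\le r(1)+\alpha(1-v)^m$, so
$$-\delta_m(v)\le r(1)-r(m)+M_m,\qquad M_m=\max_v\,[\alpha(1-v)^m-J_m(v)].$$
The substitution $s=(1-w)^m$ gives
$$M_m=\int_0^1\Big(\alpha-\frac1{m(s^{-1/m}-1)}\Big)_+ds,$$
which decreases in $m$. The maximum defining $M_m$ is attained at $1-v=z:=\alpha m/(1+\alpha m)$, so
$$M_m=\alpha z^m+\log(1-z)+\sum_{i=1}^m z^i/i.$$
This gives $M_1<0.06$, $M_2<0.032$ and $M_3<0.023$. Since $r(1)-r(2)<0.024$ and $r(1)<0.0365$, we obtain $-\delta_m\le0.06$ for every $m$. This proves the lemma when $\Lambda\le2.5$.

If $\Lambda\ge2.5$, then $-m\log(1-v)\ge 2mv/(2-v)=2(\Lambda-v)/(2-v)\ge\Lambda$. With $B=B_{m+1,v}$, (5) gives
$$-\Lambda\delta_m\le\Lambda R_m=\mathbb E[B\,r(B-1)]\le0.073+0.35\,\Lambda e^{-\Lambda}<0.15.\qquad\square$$

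Put $\Lambda(x)=(n-x)p/\bar p$. Since $q_i\ge p/\bar p$, Lemma 3 and (7) give, at non-integer $x$,
$$-1/\Lambda(x)\le u'(x)\le\min\{0.06,\ 0.15/\Lambda(x)\}.\tag{9}$$

**Lemma 4.**

(a) For $0\le x\le\lambda$ we have $u(x)\le\mathbb EW-\mu$. In particular, $g_{\mathbf q}(n)+\mu\le g_{\mathbf p}(n)$.

(b) Let $\eta>0$ and $\rho=0.06/\eta$. For $\lambda\le x\le n$,
$$u(x)\le\mathbb EW-\mu+\eta h(x)+\min\{0.06\lambda,\,0.15\}\,\frac{e^\rho-1-\rho}\rho.$$

*Proof.* (a) Let $\Xi(m)=\sum_{i<k}\mathbb E\xi(B_{m,q_i})$, interpolated linearly. Its increments are $-\sum_i q_iR_m(q_i)$, so it is decreasing and convex. For $x\le\lambda$, Jensen's inequality gives
$$\Xi(n-x)\le\Xi(n-\lambda)\le\mathbb E\,\Xi(n-X)=\sum_{i<k}\mathbb E\xi(X_i).$$
Both $T_m$ and $\xi(m)$ decrease in $m$. So (8), applied to $\mathbf q$, yields
$$u(x)\le\frac{k-2}2-\sum_{i<k}T_n(q_i)+\sum_{i<k}\mathbb E\xi(X_i)-\xi(n).$$
Subtracting this from (8) for $\mathbf p$,
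$$\mathbb EW-u(x)\ge\tfrac12+\mathbb E\xi(X)-T_n(p)-\sum_{i<k}\big(T_n(p_i)-T_n(q_i)\big).$$

Integration by parts gives $T_n'=-nJ_{n-1}$ and $T_n(p)+\lambda J_{n-1}(p)=\bar p^{\,n}$. The function $J_{n-1}$ decreases, $p\le p_i\le q_i$, and $\sum_{i<k}(q_i-p_i)=p$. So the last sum above is at most $\lambda J_{n-1}(p)$. Finally $\mathbb E\xi(X)\ge\bar p^{\,n}/2$. Hence $\mathbb EW-u(x)\ge\frac12(1-\bar p^{\,n})=\mu$.

(b) On $[\lambda,n)$ put $y(x)=x/\Lambda(x)\ge1$. Then $h'=\log y$, $y'\ge1/\Lambda$ and $\Lambda\le\lambda$. By (9),
$$u'-\eta h'\le\min\Big\{0.06,\frac{0.15}\Lambda\Big\}\Big(1-\frac{\log y}\rho\Big)_+\le\min\{0.06\lambda,0.15\}\Big(1-\frac{\log y}\rho\Big)_+y'.$$
Integrate from $\lambda$ to $x$, and use (a) at $\lambda$. $\square$

## 4. One-sided binomial moments

Let $C=1.045$.

**Lemma 5.** There is a log-concave function $\hat\phi$ on $[0,1)$ with $\phi\le\hat\phi\le C\phi$.

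*Proof.* With $s=-\log v$, the sign of $(\log\phi)''(v)$ is that of $e^s-1-s-s^2$. Since $(e^s-1-s)/s^2$ increases, $\log\phi$ is convex on some $[0,v_1]$ and concave on $[v_1,1)$. Evaluation shows $0.066<v_1<0.3$.

Let $v_0\in(0.3,0.3179)$ solve $\phi(v_0)=v_0$, and put $\kappa=-\log(v_0)/v_0>3.604$. The tangent to $\log\phi$ at $v_0$ is the line $-\kappa v$, which also meets $\log\phi$ at 0. Define $\hat\phi(v)=e^{-\kappa v}$ for $v\le v_0$, and $\hat\phi=\phi$ afterwards. Then $\hat\phi$ is log-concave, $\hat\phi\ge\phi$, and the ratio $\hat\phi/\phi$ attains its maximum on $[0,v_1]$.

On $[0,v_1]$ the function $\chi(v)=\log\phi(v)+3.604v$ is convex, with $\chi(0.066)>-0.0438$ and $0<\chi'(0.066)<0.003$. Its tangent at $0.066$ shows that $\chi>-0.044$ there. Hence $\hat\phi/\phi\le e^{0.044}<C$. $\square$

Define
$$(b_1,\dots,b_7)=(0.385,\,0.296,\,0.256,\,0.233,\,0.219,\,0.210,\,0.203),\qquad b_j=0.2\ \ (j\ge8).$$

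**Lemma 6.** Let $I$ be $[0,\lambda]$ or $[\lambda,n]$. For $a\ge0$ and integers $j\ge1$,
$$\mathbb E[(h(X)-a)_+^j;\,X\in I]\le C^j\max_{x\in I}\,(h(x)-a)_+^je^{-h(x)},\tag{10}$$
$$\mathbb E[(h(X)-a)_+^j;\,X\in I]\le j!\,b_j\,e^{-a}.\tag{11}$$

*Proof.* The argument works for every $p\in(0,1)$, so by symmetry take $I=[0,\lambda]$. We may assume $a<h_0$. Put $f=h-a$, and let $x_0\le\lambda$ be its first zero.

We claim that every finitely supported random variable $Z$ in $[0,x_0)$ satisfies
$$\mathbb E\log f(Z)\le\log\big(Cf(\mathbb EZ)\big).\tag{12}$$
Among laws on a given finite set with a given mean, the left side is maximized by a law with at most two atoms. One atom is trivial, so let the atoms be $x_1<x_2$.

As $\omega$ runs over $(x_2,\infty)$, the ratio $\phi(x_2/\omega)/\phi(x_1/\omega)$ takes every value in $(0,1)$. So some function $P(x)=A\phi(x/\omega)$, with $A>0$ and $\omega>x_2$, agrees with $f$ at $x_1$ and $x_2$. The difference $d=f-P$ satisfies
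$$x\,d''(x)=\frac n{n-x}-\frac A\omega,$$
which is strictly increasing.

Suppose $d$ had a negative minimum on $[x_1,x_2]$, at $x^*$. Then $d'(x^*)=0$ and $d''(x^*)\ge0$, so $d$ would increase strictly after $x^*$. This would give $d(x_0)>d(x_2)=0$, whereas $d(x_0)=-P(x_0)\le0$. Hence $P\le f$ on $[x_1,x_2]$. By Lemma 5,
$$\mathbb E\log f(Z)=\mathbb E\log P(Z)\le\log\big(A\hat\phi(\mathbb EZ/\omega)\big)\le\log\big(Cf(\mathbb EZ)\big),$$
which proves (12).

Now let $Z$ have law $Q(x)\propto f(x)^j\,\mathbb P(X=x)$ on the integers $x<x_0$. The variational formula for relative entropy gives $D(Q\,\|\,\mathrm{Bin}(n,p))\ge h(\mathbb EZ)$. Therefore
$$\log\mathbb E[f(X)^j;X<x_0]=j\,\mathbb E\log f(Z)-D(Q\,\|\,\mathrm{Bin}(n,p))\le j\log(Cf(\mathbb EZ))-h(\mathbb EZ).$$
This proves (10).

The right side of (10) is at most $(Cj/e)^je^{-a}$. Evaluation gives $(Cj/e)^j/j!\le b_j$ for $j\le8$, which proves (11) for those $j$. For larger $j$, use induction and the identity
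$$(y-a)_+^{j+1}=(j+1)\int_a^\infty(y-s)_+^j\,ds.\qquad\square$$

## 5. The variance and the minimum of one increment

Put $\tau_m(v)=\mathbb Ec(B_{m,v})=mv\,\mathbb E\Delta^2\ell(B_{m-1,v})$. Always $\tau_m\le1.387$. Also
$$\tau_m(v)\le c(2)+(c(1)-c(2))\,mv(1-v)^{m-1}-c(2)(1-v)^m.$$
For $m\ge2$, maximizing over $v$ gives $\tau_m\le1.0465+0.34\,(1+\frac4{m-1})^{1-m}$. Thus
$$\tau_2\le1.115,\qquad\tau_3\le1.085,\qquad\tau_m\le1.074\ \ (m\ge4).\tag{13}$$

**Lemma 7.** $\mathbb EY^2\le0.9$.

*Proof.* Let $z=p\bar p$. The orthogonal (biased Fourier–Walsh) expansion of a function of $n$ Bernoulli variables gives
$$\mathbb EY^2=\sum_{j=1}^na_j,\qquad a_j=\binom njz^j\big(\mathbb E\Delta^jF(B_{n-j,p})\big)^2.$$

*The linear term.* By (2), $a_1=\bar p\lambda\theta^2$, where $\theta=\delta_{n-1}(p)-\sum_{i<k}q_i\delta_{n-1}(p_i)$.

If $n=1$, then $0\le\theta\le\log(1/p)$, so $\mathbb EY^2\le p\log^2p\le4e^{-2}$. Assume from now on that $n\ge2$.

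Since $J_{n-1}$ and $R_{n-1}$ are nonnegative and decreasing, (6) gives $-R_{n-1}(p)\le\theta\le J_{n-1}(p)$. Write $P_j=\mathbb P(X=j)$ and $P_{\ge j}=\mathbb P(X\ge j)$. Apply Cauchy–Schwarz to the integral $J_{n-1}$, and use $\lambda R_{n-1}(p)^2\le\mathbb E[Xr(X-1)^2]$ with (5). This gives
$$\lambda\theta^2\le\max\Big\{\frac n{2n-1}P_0^2,\ \ 0.179P_1+0.003P_{\ge2}\Big\}.\tag{14}$$

*The remaining terms.* Let $V=\sum_{j\ge2}a_j$ and $U=\Delta^2F(B_{n-2,p})$. The same expansion applied to $\Delta^2F$ gives $\sum_j j(j-1)a_j=n(n-1)z^2\,\mathbb EU^2$. Hence
$$V\le\tfrac23a_2+\tfrac16\sum_jj(j-1)a_j=n(n-1)z^2\big[\tfrac13(\mathbb EU)^2+\tfrac16\mathbb EU^2\big].\tag{15}$$
By (2),
$$\Delta^2F(x)=\Delta^2\ell(x)+\sum_{i<k}q_i^2\,\mathbb E\Delta^2\ell(B_{n-2-x,q_i})=\frac{c(x+1)}{x+1}+\frac{\sum_{i<k} q_i\tau_{n-1-x}(q_i)}{n-1-x}.\tag{16}$$

*Case $n\ge5$.* Take the weights $\nu_k=\bar p$ and $\nu_i=pq_i$ for $i<k$, which sum to 1. With $X'\sim\mathrm{Multinomial}(n-2,\mathbf p)$, (16) says that $zU$ has the law of
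$$\mathbb E\Big[\sum_i\nu_ip_i\,\Delta^2\ell(X_i')\Bigm|X_k'\Big].$$
Jensen's inequality in (15) gives $V\le\sum_i\nu_i\Phi(p_i)$, where, with $B=B_{n,v}$,
$$\Phi(v)=\frac{n\,\tau_{n-1}(v)^2}{3(n-1)}+\mathbb E\Big[\frac{B\,c(B-1)^2}{6(B-1)};\,B\ge2\Big].$$
The first term is at most $\frac5{12}\tau_{n-1}(v)^2\le0.481$. The second is at most $0.641\,\mathbb P(B=2)+0.274\,\mathbb P(B\ge3)$.

Every binomial law with $n\ge5$ satisfies $P_1P_3\ge P_2^2/2$. By the AM–GM inequality, $0.234P_2\le0.231P_1+0.133P_3$. Thus, for any success probability,
$$0.179P_1+0.644P_2+0.277P_{\ge3}\le0.41(1-P_0).$$
Consequently $\Phi\le0.891$ everywhere. Using (14) as well,
$$\lambda\theta^2+\Phi(p)\le\tfrac5{12}\tau_{n-1}(p)^2+\tfrac59P_0^2+0.41(1-P_0).$$
If $P_0\le0.7$, the right side is at most $0.891$. If $P_0>0.7$, then $\tau_{n-1}(p)\le1.387\cdot0.3$, and the right side is at most $0.76$. Therefore
$$\mathbb EY^2\le\bar p\,\big(\lambda\theta^2+\Phi(p)\big)+p\max\Phi\le0.891.$$

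*Case $2\le n\le4$.* By (13) and (16), $0\le U\le2.78$ for $n=2$, and $0\le U\le1.95$ for $n=3$. For $n=4$ we have $0\le U\le1.75$, and $U\le1.09$ with probability at least $2z$. In this last case (15) gives
$$V/z\le4z(1.75-1.32z)^2+2z(3.07-3.74z),$$
which increases on $[0,\frac14]$. In all three cases we get
$$V\le3.1z=0.775(1-w^2),\qquad w=1-2p\in[0,1).$$
By (14) and $P_1\le\frac12$, we have $a_1\le\max\{\frac23\bar p^{\,5},\,0.093\}$. Finally,
$$\tfrac23\bar p^{\,5}=\frac{(1+w)^5}{48}\le\frac{1+5w+26w^2}{48}\le0.073+0.6w^2.$$
So $a_1+V\le0.87$. $\square$

**Lemma 8.** $Y\ge-1.3$.

*Proof.* By (16), $K(x)=F(x)-\lambda\phi(x/\lambda)$ is convex on $\{0,\dots,n\}$. Hence
$$K^\circ(x)=\frac xn\,\Delta K(x-1)+\frac{n-x}n\,\Delta K(x)$$
is a subgradient of $K$ at $x$ (terms with zero coefficient are omitted). The binomial identities and (2) give
$$\sigma:=-\mathbb EK^\circ(X)=-\mathbb E\Delta K(B_{n-1,p})=\sum_{i<k}q_i\big[\mathbb E\Delta\ell(B_{n-1,p_i})-1-\log(np_i)\big],$$
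$$\zeta:=\mathbb E[(X-\lambda)K^\circ(X)]=\operatorname{Cov}\big(B_{n-1,p},\Delta K(B_{n-1,p})\big)=p\sum_{i<k}q_i\tau_{n-1}(p_i)\le1.387p.$$
Here $\zeta=0$ if $n=1$. Taking expectations in $K(X)-K(x)\le(X-x)K^\circ(X)$ gives
$$\mathbb EK(X)-K(x)\le\zeta+\sigma(x-\lambda).$$

Convex duality gives $\sigma(x-\lambda)-\lambda\phi(x/\lambda)\le\lambda(e^\sigma-1-\sigma)$. Jensen's inequality under the size-biased law gives $\mathbb E\,\lambda\phi(X/\lambda)\le\lambda\log(1+\bar p/\lambda)$. Together,
$$-Y\le\zeta+\lambda\log(1+\bar p/\lambda)+\lambda(e^\sigma-1-\sigma).\tag{17}$$

Suppose $\sigma\ge0$. From $\Delta\ell(y)\le1+\log(y+\frac12)$ and Jensen's inequality,
$$\sigma\le\log\Big(1+\frac1{2\lambda}\Big)\le\log\Big(1+\frac{\bar p}\lambda\Big).$$
So the right side of (17) is at most $\zeta+\bar p\le1.194$.

Suppose $\sigma<0$. The right side of (17) is then at most $\zeta+\bar p+\lambda\sigma^2/2$. By Lemma 3,
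$$\sigma=\sum_{i<k} q_i\delta_{n-1}(p_i)+\Delta\ell(n-1)-1-\log n\ge-\min\Big\{0.06,\frac{0.15}\lambda\Big\}-\frac1{2n-1}.$$
For $n\ge2$, using $\lambda\le n/2$, we get $\sqrt\lambda\,|\sigma|\le0.095+\frac13$, and so $-Y\le1.194+0.092$. For $n=1$ we get $-Y\le1+1.06^2/4$. Both bounds are below $1.3$. $\square$

## 6. Proof of Theorem 1

Part 3 follows from (3) and Lemma 7.

For part 2 we use a lemma of Bennett [5] (see [7, Lemma 2]). It says that for $s\ge0$, among centered variables $Z\le b$ of variance at most $v$, the quantity $\mathbb Ee^{sZ}$ is largest for the centered law on $\{b,-v/b\}$. Apply it to $Z=-Y$ with $b=1.3$ and $v=0.9$. The two atoms are less than 2 apart, so Hoeffding's lemma gives $\mathbb Ee^{tY}\le e^{t^2/2}$ for $t\le0$. Now iterate along (3).

For part 1 we treat two ranges of $t$. We use the expansion $e^{\gamma(t)}=\sum_{j\ge0}d_jt^j$, where $d_j=\sum_{i=0}^j(-1)^i/i!$. Thus
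$$d_0=1,\quad d_1=0,\quad d_2=\tfrac12,\quad d_3=\tfrac13,\quad d_j\ge\tfrac{11}{30}\ \ (j\ge4).$$

### The range $0\le t\le0.8$

By (3) it suffices to show $\mathbb Ee^{tY}\le e^{\gamma(t)}$. Put $m_j=\mathbb EY_+^j/j!$. Since $e^y\le1+y+y^2/2$ for $y\le0$, Lemma 7 gives
$$\mathbb Ee^{tY}\le1+0.45t^2+\sum_{j\ge3}m_jt^j.$$
Apply Lemma 4 with $\eta=0.04$, for which $(e^\rho-1-\rho)/\rho<4/3$. Using $\lambda\le h_0$, we obtain
$$Y\le h(X)-\mu\ \text{ if }X\le\lambda,\qquad Y\le1.04\,(h(X)-a)\ \text{ if }X\ge\lambda,$$
where $a=(\mu-\min\{0.08h_0,\,0.2\})/1.04$.

*If $h_0\ge2$,* then $\mu\ge0.432$. As a function of $h_0$, the number $a$ is concave on $[2,2.5]$ and increasing afterwards. Its values at $2$ and $2.5$ show that $a\ge0.2489$. By (11),
$$m_j\le b_j\,(0.65+0.78\cdot1.04^j).$$

*If $h_0<2$,* concavity gives $\mu\ge0.216h_0$. So $a\ge0$, and $h-\mu\le0.784h$ on $[0,\lambda]$. Use (10) on $[0,\lambda]$, where $h<2$, and (11) on $[\lambda,n]$. For $j\ge3$ this gives
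$$m_j\le e^{-2}\,\frac{1.64^j}{j!}+b_j\,1.04^j.$$

In both cases, using $(1-t)/(1-1.04t)\le25/21$ for the tail sum,
$$m_3\le0.392,\quad m_4\le0.365,\quad m_5\le0.351,\quad m_6\le0.344,\quad m_7\le0.341,$$
$$\sum_{j\ge8}m_jt^j\le\frac{0.385\,t^8}{1-t}.$$
Therefore
$$\mathbb Ee^{tY}-e^{\gamma(t)}\le(0.059t^3-0.05t^2)+(0.092t^8-0.015t^5-0.022t^6-0.025t^7).$$
Each bracket, divided by its highest power of $t$, is increasing in $t>0$ and negative at $t=0.8$. So both brackets are nonpositive on $[0,0.8]$.

### The range $0.8\le t<1$

Here we use a different induction, which avoids the fluctuations of $u$. We first prove
$$\mathbb Ee^{th(X)}\le e^{t\mu+\gamma(t)}.\tag{18}$$
Let $S(t)=\sum_{j\ge1}b_jt^j$. Then $S(0.8)<1.062$.

*If $h_0\ge2$,* (11) gives $\mathbb Ee^{th(X)}\le1+2S(t)$. The function $G(t)=(1-t)(1+2S(t))$ is positive and concave on $[0,1)$, because the $b_j$ are nonincreasing. Also $G(0)=1$ and $G(0.8)<0.625<e^{-0.46}$. By concavity of $\log G$,
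$$G(t)\le e^{-0.575t}\le e^{-(1-\mu)t}\qquad(t\ge0.8).$$
This gives (18).

*If $h_0<2$,* then $\lambda<2$, so only the atoms 0 and 1 can lie below $\lambda$. We bound their contributions to $\mathbb E(e^{th(X)}-1)$ using $e^{ty}-1\le t(e^y-1)$.

The atom 0 contributes at most $t(1-e^{-h_0})=2t\mu$. If $\lambda>1$, then $1<h_0<2$, and
$$\mathbb P(X=1)=(\lambda/\bar p)e^{-h_0}\ge h_0e^{-h_0}\ge2e^{-2},\qquad \mathbb P(X=1)e^{h(1)}=(1-\tfrac1n)^{n-1}\le\tfrac12.$$
So the atom 1 contributes at most $0.23t$. Using (11) on $[\lambda,n]$, we get
$$\mathbb Ee^{th(X)}\le1+S(t)+0.23t+2t\mu.$$
Since $d_j\ge b_j$ for $j\ge2$, the function $(e^{\gamma(t)}-1-S(t))/t$ is increasing. It exceeds $0.23$ at $t=0.8$, where $e^{\gamma(t)}>2.2465$. Hence
$$\mathbb Ee^{th(X)}\le e^{\gamma(t)}+2t\mu\le e^{\gamma(t)}(1+t\mu),$$
and (18) follows.

We now prove by induction on $k$ that
$$\max_{0\le m\le n}\log\mathbb Ee^{tW_{m,\mathbf p}}\le t\,g_{\mathbf p}(n)+(k-1)\gamma(t).\tag{19}$$
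This is trivial for $k=1$. For $k\ge2$ and $1\le m\le n$, apply (1) and (18) with sample size $m$, and the induction hypothesis to $\mathbf q$. They give
$$\log\mathbb Ee^{tW_{m,\mathbf p}}\le t\,\frac{1-\bar p^{\,m}}2+\gamma(t)+t\,g_{\mathbf q}(n)+(k-2)\gamma(t).$$
Since $(1-\bar p^{\,m})/2\le\mu$, Lemma 4(a) yields (19). Taking $m=n$ completes the proof of Theorem 1. $\blacksquare$

## 7. Proof of Theorem 2

Fix $\varepsilon>0$.

**Step 1: $t$ near 1.** Stirling's formula gives, for an absolute constant $A_0$,
$$\mathbb P(X=x)\le A_0\big[(x+1)^{-1/2}+(n-x+1)^{-1/2}\big]e^{-h(x)}.$$
Since $\phi(v)\ge(\sqrt v-1)^2$, we have $h(x)\ge(\sqrt x-\sqrt\lambda)^2$ and $h(x)\ge(\sqrt{n-x}-\sqrt{n-\lambda})^2$.

On each block $i\le\sqrt x<i+1$, the weights $(x+1)^{-1/2}$ sum to at most 3. Sum over the blocks, and treat the second term symmetrically. This gives, for an absolute constant $A$,
$$\mathbb Ee^{th(X)}\le A(1-t)^{-1/2}\qquad(0\le t<1).\tag{20}$$
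Iterating (1) and using $\mathbb EW\ge0$, we get $\psi(t)\le(k-1)(\log A+\frac12+\frac12\gamma(t))$. This proves the theorem on $[t_1,1)$ for some $t_1=t_1(\varepsilon)\in(0,1)$.

**Step 2: very negative $t$.** By (4) and (5), $\xi(x)\le1/(2(x+1))$, so $\mathbb E\xi(X_i)\le1/(2np_i)$. Then (8) gives $\mathbb EW\le(k-1)(\frac12+\frac1L)$.

For $t<0$ we have $\psi(t)\le|t|\,\mathbb EW$, and $\gamma(t)/|t|\to1$ as $t\to-\infty$. So for $L\ge2/\varepsilon$ the theorem holds on $(-\infty,t_0]$, for some $t_0=t_0(\varepsilon)<0$.

**Step 3: one increment on a compact interval.** Lemma 4 gives $Y\le(1+\eta)h(X)+O_\eta(1)$ for every $\eta>0$. With (20) and Lemma 8, this shows that
$$\sup_{n,k,\mathbf p}\mathbb Ee^{tY}<\infty\qquad\text{for each }t<1.\tag{21}$$
Let $I\subset(-\infty,1)$ be a compact interval containing 0. Since $\mathbb EY=0$, (21) gives a constant $A_I>0$ such that
$$\log\mathbb Ee^{tY}\le A_I\,\gamma(t)\qquad(t\in I)\tag{22}$$
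for all $n,k,\mathbf p$.

Consider any sequence of parameters with $\lambda\to\infty$, where $k$ may vary. Then $(X-\lambda)/\sqrt{\lambda\bar p}$ converges in law to a standard normal variable $\mathcal N$, and $h(X)$ converges in law to $\mathcal N^2/2$. By (9) and $\Lambda(x)\ge\lambda-|x-\lambda|$, we have $u(X)-u(\lambda)\to0$ in probability.

So $Y$ converges in law to $\mathcal N^2/2$ after deterministic shifts. It is centered and, by (21), uniformly integrable. Hence $Y$ converges in law to $(\mathcal N^2-1)/2$.

By (21) again, $\mathbb E[Y^ie^{tY}]$ converges uniformly on $I$ for $i=0,1,2$. Thus the second derivative of $\log\mathbb Ee^{tY}$ converges uniformly on $I$ to $\gamma''/2$. Integrating twice, for every $\varepsilon'>0$ there is $L_0=L_0(I,\varepsilon')$ such that
$$\lambda\ge L_0\quad\Longrightarrow\quad\log\mathbb Ee^{tY}\le(\tfrac12+\varepsilon')\gamma(t)\qquad(t\in I).\tag{23}$$

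**Step 4: summing the increments.** Choose $\beta>1$ and $\varepsilon'>0$ such that $\beta t_1<1$ and
$$(\tfrac12+2\varepsilon')\,\frac{\gamma(\beta t)}\beta\le(\tfrac12+\varepsilon)\gamma(t)\qquad(t_0\le t\le t_1).$$
This is possible because $\gamma(t)/t^2$ extends to a positive continuous function on $(-\infty,1)$. Take $I=[\beta t_0,\beta t_1]$ and $L\ge2L_0$.

Call step $j$ of (3) *bad* if $N_j<ns_j/2$. This event is determined before step $j$. At a step that is not bad, the conditional value of $\lambda$ is $N_jp_j/s_j\ge L_0$.

Let $M$ be the largest bad index, or 0 if there is none. There are at most $M$ bad steps. Since $ns_j\ge jL$, Chernoff's bound gives $\mathbb P(M=j)\le e^{-jL/8}$.

Fix $t\in[t_0,t_1]$. Applying (22) at bad steps and (23) at the others,
$$\mathbb E\exp\big\{\beta t(W-\mathbb EW)-A_I\gamma(\beta t)M\big\}\le\exp\big\{(\tfrac12+\varepsilon')(k-1)\gamma(\beta t)\big\}.$$
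Put $\vartheta=A_I\gamma(\beta t)/(\beta-1)$. It is bounded by some $\vartheta_0$ depending only on $\varepsilon$. Hölder's inequality gives
$$\psi(t)\le(\tfrac12+\varepsilon')(k-1)\frac{\gamma(\beta t)}\beta+\frac{\beta-1}\beta\log\mathbb Ee^{\vartheta M}.$$
For $L$ large enough in terms of $\varepsilon$,
$$\log\mathbb Ee^{\vartheta M}\le\vartheta\sum_{j\ge2}j\,e^{j(\vartheta_0-L/8)}\le\frac{\vartheta\,\varepsilon'}{A_I}.$$
Hence
$$\psi(t)\le(\tfrac12+2\varepsilon')(k-1)\frac{\gamma(\beta t)}\beta\le(\tfrac12+\varepsilon)(k-1)\gamma(t)$$
on $[t_0,t_1]$. Together with Steps 1 and 2, this proves Theorem 2. $\blacksquare$
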